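\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf Self-similar extinction, stability and symmetry breaking for a nonlinear diffusion equation with spatially inhomogeneous strong absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bounded non-negative solutions to
$$
\partial_tu=\Delta u^m-|x|^\sigma u^q, \qquad (t,x)\in(0,\infty)\times\real^N,
$$
are known to vanish in finite time when $m\ge1$, $q\in(0,1)$ and $0<\sigma<2(1-q)/(m-1)$. In this whole range and in every dimension, we prove \emph{existence and uniqueness} of a backward self-similar solution with a radially non-increasing profile, and we show that it gives the \emph{rate, shape and support at extinction} of all radially non-increasing solutions. For $m=1$, monotonicity in each coordinate is enough. If $\sigma(m-1)\ge2-m-q$, and so for every $\sigma$ when $m+q\ge2$, the self-similar solution is \emph{asymptotically stable under non-symmetric perturbations} and attracts all small multiples of any datum which is continuous and positive at the origin. If $m+q<2$ and $\sigma$ is small, \emph{symmetry breaking} occurs and stability fails.
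\end{abstract}

\section{Introduction and main results}

All bounded non-negative solutions to the diffusion equation
\begin{equation}\label{eq1}
\partial_tu-\Delta u^m+|x|^\sigma u^q=0, \qquad (t,x)\in(0,\infty)\times\real^N,
\end{equation}
vanish identically after a finite time in the range of exponents
\begin{equation}\label{range}
m\ge1, \qquad q\in(0,1), \qquad 0<\sigma<\sigma^*:=\frac{2(1-q)}{m-1},
\end{equation}
where $\sigma^*=\infty$ if $m=1$, although the absorption is switched off at the origin. We determine the rate and the shape of this extinction, and we study whether they survive a loss of symmetry.

For the homogeneous equation ($\sigma=0$), extinction and instantaneous shrinking of supports go back to \cite{Ka74,EK79}. The final stage of the evolution is analyzed in \cite{FH87,HV92} for $m=1$ and in \cite{GV94} for $m+q=2$. In the cases described there, the absorption prevails and the solution is flat at the self-similar scale. A non-constant extinction profile is found for fast diffusion in dimension one in \cite{FV01,FGV02}. The sign of $m+q-2$ is known to govern the behavior at the interfaces \cite{GSV99}.

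When $\sigma>0$, there are three ranges.

$\bullet$ For $\sigma>\sigma^*$, Iagar, Lauren\c{c}ot and S\'anchez \cite{ILS24} prove that there is a unique compactly supported forward self-similar solution with positive value at the origin. It attracts, as $t\to\infty$, every solution which is initially positive near the origin.

$\bullet$ For $\sigma=\sigma^*$, eternal solutions with exponential decay are constructed in \cite{IL24,ILS25}.

$\bullet$ For $\sigma<\sigma^*$, finite time extinction is proved in \cite{KV97,BHV01,Be01,BS22} in bounded domains and in \cite{IL23} in $\real^N$. We are not aware of any published result on the extinction rate or profile in this range, nor of a construction of a self-similar solution.

The arguments of \cite{ILS24} do not extend to the last range. Solutions to the profile equation are no longer ordered by their value at the origin. Moreover, a translation in time is now an unstable perturbation, so that trapping a solution between two translates of the self-similar solution does not identify its limit. Finally, no Lyapunov functional is known for $m>1$ and non-radial solutions. The lack of ordering and of a Lyapunov functional is also pointed out in \cite{IM26}, where uniqueness and convergence are stated as open problems for a fast diffusion analogue of Eq.~\eqref{eq1}.

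\medskip

\noindent\textbf{Main results.} We assume \eqref{range} throughout and consider initial conditions
\begin{equation}\label{ic}
u(0)=u_0\in L^\infty_+(\real^N):=\{z\in L^\infty(\real^N):z\ge0\}, \qquad u_0\not\equiv0.
\end{equation}
The extinction time is denoted by $T=T(u_0)$. Set
$$
L:=2(1-q)-\sigma(m-1)>0, \quad \alpha:=\frac{\sigma+2}{L}>1, \quad \beta:=\frac{m-q}{L}\ge\frac12, \quad \omega:=\alpha+N\beta.
$$
By a \emph{profile} we mean a bounded, non-negative and non-increasing function $f\not\equiv0$ on $[0,\infty)$ such that
\begin{equation}\label{SSS}
U_T(t,x):=(T-t)^\alpha f\big(|x|(T-t)^{-\beta}\big), \qquad t<T,
\end{equation}
solves Eq.~\eqref{eq1}. The corresponding differential equation is
\begin{equation}\label{ODE}
(f^m)''+\frac{N-1}{\xi}(f^m)'+\alpha f-\beta\xi f'-\xi^\sigma f^q=0.
\end{equation}

\begin{theorem}[Existence and uniqueness of the profile]\label{th.SS}
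There is exactly one profile $f$. Its support is a bounded interval $[0,\xi_0]$, on which it is strictly decreasing.
\end{theorem}

Radial functions on $\real^N$ are identified with functions of $\xi=|y|$. Given a solution $u$, we introduce
\begin{equation}\label{var}
v(s,y):=(T-t)^{-\alpha}u\big(t,(T-t)^\beta y\big), \qquad s=-\ln(T-t),
\end{equation}
and we say that $u$, or $u_0$, is \emph{attracted} if $\|v(s)-f\|_\infty\to0$ as $s\to\infty$. In that case $\|u(t)\|_\infty\sim f(0)(T-t)^\alpha$. In addition, the rescaled support $(T-t)^{-\beta}\,{\rm supp}\,u(t)$ converges to $\overline{B}(0,\xi_0)$ in the Hausdorff distance, see Section~\ref{sec.basic}.

\begin{theorem}[Behavior near the extinction time]\label{th.conv}
Let $u_0$ be as in \eqref{ic}.

(a) If $u_0$ is radially symmetric and non-increasing, then it is attracted.

(b) If $m=1$ and $u_0$ is a function of $(|x_1|,\dots,|x_N|)$ which is non-increasing in each of these variables, then it is attracted.
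\end{theorem}

No regularity, decay or smallness is required. By part (b), for instance, the solution to the semilinear equation issued from the characteristic function of a centered rectangular box becomes round as it disappears.

We next drop all monotonicity assumptions. Observe that
\begin{equation}\label{stable}
\beta\ge1 \iff \sigma(m-1)\ge2-m-q,
\end{equation}
a condition which holds for every $\sigma$ when $m+q\ge2$. We let $\cX:=L^\infty_+(\real^N)$ if $\beta\ge1$. If $\beta<1$, we let $\cX$ be the set of \emph{even} functions in $L^\infty_+(\real^N)$, that is, those satisfying $z(-x)=z(x)$.

\begin{theorem}[Asymptotic stability]\label{th.stab}
There is $\mu>0$ with the following properties.

(a) For each $b>0$ there are $\eps_0>0$ and $C>0$ such that, if $u_0\in\cX$, $u_0\le b$ and $\eps:=\|u_0-f\|_1\le\eps_0$, then $u_0$ is attracted and
$$
|T-1|\le C\eps, \qquad \|v(s)-f\|_1\le C\eps e^{-\mu s}, \quad s\ge-\ln T.
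$$

(b) Let $u_0\in\cX$ be attracted. Then $\|v(s)-f\|_\infty=O(e^{-\mu s})$ as $s\to\infty$. If a sequence $(u_{0,n})$ in $\cX$ is bounded in $L^\infty(\real^N)$ and converges to $u_0$ in $L^1_{\rm loc}(\real^N)$, then $u_{0,n}$ is attracted for $n$ large.
\end{theorem}

In particular, the convergence in Theorem~\ref{th.conv} takes place at an algebraic rate in $T-t$. We also obtain a counterpart of the large time result of \cite{ILS24}, with no symmetry assumption when \eqref{stable} holds.

\begin{corollary}\label{cor}
Let $u_0\in\cX$ be continuous at the origin, with $u_0(0)>0$. Then $\eps u_0$ is attracted for all sufficiently small $\eps>0$.
\end{corollary}

The restriction to even data cannot be removed in general.

\begin{theorem}[Symmetry breaking]\label{th.break}
If $m+q<2$, there is $\sigma_0=\sigma_0(m,q,N)>0$ such that the following holds for $\sigma\in(0,\sigma_0)$. Let $u_0$ as in \eqref{ic} be continuous, compactly supported and even with respect to $x_1$. Then $(1+\eps\tanh x_1)u_0$ is not attracted, for any $\eps\in(0,1)$.
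\end{theorem}

Hence \emph{the self-similar solution is asymptotically stable for all $\sigma\in(0,\sigma^*)$ if and only if $m+q\ge2$}. We leave two questions open: the stability under non-even perturbations when $\sigma\ge\sigma_0$ and \eqref{stable} fails, and the classification of all extinction patterns for arbitrary large data.

Let us describe the proofs. Uniqueness is proved in Section~\ref{sec.uniq} by comparing two profiles at equal values of $-\xi f'/f$, rather than at equal values of $\xi$. In Section~\ref{sec.conv} we adapt the steepness argument of Kolmogorov, Petrovskii and Piskunov \cite{KPP37} (see also \cite{DGM14}). The solutions issued from a constant and from a Dirac mass have shapes which evolve monotonically and enclose all other radially non-increasing shapes. This gives existence and convergence together. Stability is proved in Section~\ref{sec.stab} in an $L^1$ setting. There the singularity of the linearized absorption prevents concentration at the interface, so that no regularity of the free boundary is needed. The radial mode is treated with test functions in the spirit of Coffman \cite{Co72} and Kwong \cite{Kw89}. Section~\ref{sec.break} is devoted to Theorem~\ref{th.break}.

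\section{Basic properties of solutions}\label{sec.basic}

Solutions are the weak solutions of \cite[Definition~2.1]{ILS24}. We use the following known facts.

\smallskip

\noindent(P1) The Cauchy problem is well-posed in $L^\infty_+(\real^N)$ and the comparison principle holds, see \cite[Theorem~1.1]{ILS24}, whose proof covers $m=1$. This proof rests on the inequality of \cite{Ot96}. It also gives comparison of sub- and supersolutions in balls and half-spaces, continuous dependence in $L^1_{\rm loc}$ for uniformly bounded data, and
\begin{equation}\label{L1}
\|u(t)-\tilde u(t)\|_1+\int_0^t\!\!\int_{\real^N}|x|^\sigma|u^q-\tilde u^q|\le\|u_0-\tilde u_0\|_1.
\end{equation}

\noindent(P2) Solutions are locally H\"older continuous for $t>0$, uniformly for uniformly bounded data, and continuous up to $t=0$ if $u_0$ is continuous \cite{DB83,PV93}. Where they are positive, they are classical and satisfy the Schauder estimates.

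\smallskip

\noindent(P3) $T(u_0)<\infty$ for all $u_0\in L^\infty_+(\real^N)$ \cite{IL23}.

\smallskip

Eq.~\eqref{eq1} is invariant under the rescaling
\begin{equation}\label{scal}
u(t,x)\longmapsto\lambda^{-\alpha}u(\lambda t,\lambda^\beta x), \qquad \lambda>0.
\end{equation}
Let $\overline u$ be the solution with initial condition $1$ and let $\overline T$ be its extinction time. Comparison with rescalings of $\overline u$ gives
\begin{equation}\label{Tbound}
T(u_0)\le\overline T\,\|u_0\|_\infty^{1/\alpha}.
\end{equation}
Next, let $H$ be an open half-space with $0\notin H$ and let $x^H$ be the reflection of $x$ across $\partial H$. Since $|x^H|\le|x|$ in $H$, the inequality $u(t,x)\le u(t,x^H)$ in $H$ is preserved in time. In particular, both monotonicity assumptions in Theorem~\ref{th.conv} are preserved.

The next lemma uses the barrier of \cite{EK79,ILS24}.

\begin{lemma}\label{lem.supp}
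There is $c_0>0$ such that $u(t_0,x_0)=0$ whenever, for some $a_0,\tau,r>0$,
$$
|x|^\sigma\ge a_0 \quad\text{and}\quad u\le c_0\min\big\{(a_0\tau)^{1/(1-q)},(a_0r^2)^{1/(m-q)}\big\}
$$
in $[t_0-\tau,t_0]\times\overline{B}(x_0,r)$.
\end{lemma}

\begin{proof}
Let $w_1=(ca_0|x-x_0|^2)^{m/(m-q)}$, $w_2=(ca_0(t_0-t))^{m/(1-q)}$ and $w=(w_1+w_2)^{1/m}$. For $c>0$ small,
$$
\Delta w^m\le\frac{a_0}{2}w_1^{q/m}, \qquad \partial_tw\ge\partial_t(w_2^{1/m})\ge-\frac{a_0}{2}w_2^{q/m}.
$$
Hence $w$ is a supersolution in the cylinder. It dominates $u$ on the parabolic boundary if $c_0$ is small, and $w(t_0,x_0)=0$.
\end{proof}

Choosing $r=|x_0|/2$ and $a_0=r^\sigma$ shows that, for $t\ge\tau$, the support of $u(t)$ lies in a ball depending only on $\tau$ and on a bound for $\|u_0\|_\infty$. The lemma also proves the statement on supports made in the Introduction. Indeed, if $u$ is attracted, then $\lambda^{-\alpha}u(T+\lambda t,\lambda^\beta y)\to U_0(t,y)$ uniformly on $[-2,-1]\times\real^N$ as $\lambda\to0$. Thus, given $r>0$, we have $v(s)=0$ for $|y|\ge\xi_0+r$ and $v(s)>0$ for $|y|\le\xi_0-r$ when $s$ is large.

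\begin{lemma}\label{lem.cont}
If $(u_{0,n})$ is bounded in $L^\infty_+(\real^N)$ and converges to $u_0$ in $L^1_{\rm loc}(\real^N)$, then $u_n\to u$ uniformly on $[t_1,t_2]\times\real^N$ for $0<t_1<t_2$, and $T(u_{0,n})\to T(u_0)$.
\end{lemma}

\begin{proof}
The first claim follows from (P1), (P2) and the bound on the supports. It implies $\liminf T(u_{0,n})\ge T(u_0)$. For $t>T(u_0)$, \eqref{Tbound} gives $T(u_{0,n})\le t+\overline T\|u_n(t)\|_\infty^{1/\alpha}\to t$.
\end{proof}

We say that a radial function $w$ is \emph{of type} $(+,-)$ if there are no radii $r_1<r_2$ with $w(r_1)<0<w(r_2)$. This property is stable under pointwise limits. We need the simplest case of Sturm's theorem, see \cite{An88,Ga04}.

\begin{lemma}\label{lem.sturm}
Let $u$ and $\tilde u$ be radial solutions. If $u_0-\tilde u_0$ is of type $(+,-)$, then so is $u(t)-\tilde u(t)$ for all $t>0$.
\end{lemma}

\begin{proof}
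There is $r_0\in[0,\infty]$ such that $u_0\ge\tilde u_0$ for $|x|<r_0$ and $u_0\le\tilde u_0$ for $|x|>r_0$. We multiply both data by a compactly supported radial cut-off vanishing near $|x|=r_0$, and then mollify them. By Lemma~\ref{lem.cont}, we may thus assume that they belong to $C_c^\infty(\real^N)$.

By (P1) and (P2), $u$ is the locally uniform limit of the classical solutions $u^\eps\ge\eps$ to $\partial_tu=\Delta u^m-|x|^\sigma(u^q-\eps^q)$ in $B(0,1/\eps)$, with initial value $u_0+\eps$ and boundary value $\eps$. The same holds for $\tilde u$. The function $w=u^\eps-\tilde u^\eps$ solves a linear uniformly parabolic equation with bounded coefficients and vanishes on the lateral boundary. By the maximum principle, each connected component of $\{w\ne0\}$ in the rectangle $[0,t]\times[0,1/\eps]$ of the time--radius plane reaches the initial time. If $w(t,r_1)<0<w(t,r_2)$ with $r_1<r_2$, these two points are joined to the initial time by arcs on which $w$ keeps its sign. The arcs cannot cross, which contradicts the assumption on the data.
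\end{proof}

\section{Uniqueness of the self-similar profile}\label{sec.uniq}

\subsection{Basic properties of profiles}

Let $f$ be any profile and set $F=f^m$. By (P2) and Lemma~\ref{lem.supp}, $f$ is continuous and is positive exactly on a bounded interval $[0,\xi_0)$, with $F\in C^2([0,\xi_0))$ and $F'(0)=0$. The weak formulation gives
\begin{equation}\label{int}
\xi^{N-1}F'(\xi)-\beta\xi^Nf(\xi)=\int_0^\xi r^{N-1}\big(r^\sigma f^q-\omega f\big)\,dr, \qquad \xi>0.
\end{equation}
Hence $F\in C^1([0,\infty))$, $F'(\xi_0)=0$ and $NF''(0)=-\alpha f(0)$. Since \eqref{int} is a Volterra equation with a Lipschitz nonlinearity as long as $f>0$, the value $f(0)$ determines $f$. We set
$$
\phi_0:=\alpha f-\beta\xi f'>0 \quad\text{on } [0,\xi_0).
$$
By \eqref{ODE}, $(\xi^{N-1}F')'\le Cf^q$. Multiplying by $-\xi^{N-1}F'\ge0$ and integrating over $(\xi,\xi_0)$, we obtain the first of the bounds
\begin{equation}\label{edge}
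|F'|^2\le Cf^{m+q}, \qquad f^{m-q}\le C(\xi_0-\xi)^2, \qquad \xi\in[\xi_0/2,\xi_0].
\end{equation}
The second follows, since the first says that $f^{(m-q)/2}$ is Lipschitz continuous.

Much as in \cite{IM26}, we introduce on $(0,\xi_0)$ the variables
$$
X=\frac{\xi^2f^{1-m}}{m}, \qquad Y=-\frac{\xi f'}{f}\ge0, \qquad Z=\frac{\xi^{\sigma+2}f^{q-m}}{m}.
$$
We also use the polynomials
$$
D=2+(m-1)Y, \qquad P=\sigma+2+(m-q)Y, \qquad G=mY^2-(N-2)Y,
$$
which satisfy $P-D=\sigma+(1-q)Y>0$, and the ratio
$$
R:=\frac{\phi_0}{\xi^\sigma f^q}=\frac{XP}{LZ}.
$$
With a dot standing for $\xi\,d/d\xi$, Eq.~\eqref{ODE} reads $\Delta F=\xi^\sigma f^q(1-R)$, or
\begin{equation}\label{syst}
\dot X=DX, \qquad \dot Z=PZ, \qquad \dot Y=G+Z(R-1).
\end{equation}
As $\xi\to0$ we have $Y\sim\alpha X/N$, $\dot Y\sim2Y$ and $R\to\infty$. Finally,
$$
Q(Y):=\frac{P(P-D)}{m-q}-G
$$
is a quadratic polynomial with leading coefficient $1-q-m<0$ and $Q(0)>0$. Its roots $Y_-<0<Y_+$ do not depend on $f$.

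\begin{lemma}\label{lem.shape}
(a) $\dot Y>0$ on $(0,\xi_0)$, and $Y\to\infty$ as $\xi\to\xi_0$.

(b) $\dot R<0$ where $Y<Y_+$, and $R\le1$ where $Y\ge Y_+$.
\end{lemma}

\begin{proof}
(a) Since $f(\xi_0)=0$, $Y$ is unbounded. With $E:=XD/(LZ)$ we find
$$
\ddot Y=(G'(Y)+\beta X)\dot Y+PZ(E-1), \qquad \frac{\dot E}{E}=D-P+\frac{m-1}{D}\dot Y.
$$
Suppose that $\dot Y$ has a first zero. There $\ddot Y\le0$, so that $E\le1$ and $\dot E<0$. Thus $E<1$ immediately afterwards. As long as $E<1$, the first equation gives $\dot Y<0$, and then the second gives $\dot E<0$. Therefore $\dot Y<0$ up to $\xi_0$, and $Y$ is bounded, a contradiction.

(b) Let $J:=Z(R-1)-Q(Y)=\dot Y-P(P-D)/(m-q)$. By \eqref{syst},
\begin{equation}\label{Rdot}
\frac{\dot R}{R}=D-P+\frac{m-q}{P}\dot Y=\frac{m-q}{P}J.
\end{equation}
Where $Y\ge Y_+$ we have $Q\le0$, so that $R>1$ implies $\dot R>0$. If $R>1$ at such a point, then $R>1$ up to $\xi_0$. The function $\xi^{N-1}F'$ is then negative and decreasing near $\xi_0$, contradicting $F'(\xi_0)=0$. This proves the second claim.

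Where $Y<Y_+$, differentiating $J$ and using \eqref{Rdot} gives
\begin{equation}\label{Jdot}
\dot J=\Big[P+\frac{(m-q)ZR}{P}-Q'(Y)\Big]J+PQ\,\big(1-k(Y)\big),
\end{equation}
with
$$
k(Y):=\frac{(P-D)Q'}{(m-q)Q}=\frac{1}{m-q}\Big[\frac{P-D}{Y-Y_-}-\frac{P-D}{Y_+-Y}\Big].
$$
The second fraction is positive and increasing on $[0,Y_+)$. The first is monotone on $[0,\infty)$ with limit $1-q$, so it is either non-increasing or smaller than $1-q\le m-q$. Thus either $k$ is decreasing on $[0,Y_+)$, or $k<1$ there.

Now $J\to-Q(0)<0$ as $\xi\to0$. Suppose that $J$ has a first zero at a level $Y_1<Y_+$. There $\dot J\ge0$, whence $k(Y_1)\le1$ and $k<1$ on $(Y_1,Y_+)$. By \eqref{Jdot}, $J>0$ for $Y\in(Y_1,Y_+)$. Since $Z(R-1)=Q>0$ at $Y_1$ and $R$ increases afterwards, we get $R>1$ at $Y_+$, which has been excluded. Hence $J<0$ for $Y<Y_+$.
\end{proof}

\subsection{Comparison of two profiles}

\begin{proof}[Proof of Theorem~\ref{th.SS}: uniqueness]
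Assume for contradiction that $f_1$ and $f_2$ are profiles with $f_1(0)<f_2(0)$. By Lemma~\ref{lem.shape}, the corresponding quantities $X_i$, $Z_i$, $R_i$ and $\pi_i:=\dot Y>0$ can be viewed as functions of $Y\in(0,\infty)$. In this proof, a prime denotes $d/dY$. We have $Z_i=m^{\sigma/2}f_i^{-L/2}X_i^{1+\sigma/2}$, and $X_i\sim NY/\alpha$ as $Y\to0$. Therefore
$$
\frac{Z_1}{Z_2}\to z_0:=\Big(\frac{f_2(0)}{f_1(0)}\Big)^{L/2}>1, \qquad \frac{R_1}{R_2}\to\frac1{z_0} \qquad\text{as } Y\to0.
$$
Set
$$
\delta:=\pi_2-\pi_1=Z_1(1-R_1)-Z_2(1-R_2)=Z_1-Z_2-\frac{P}{L}(X_1-X_2).
$$
Since $X_i'=DX_i/\pi_i$ and $Z_i'=PZ_i/\pi_i$, we have
\begin{equation}\label{ratios}
\Big(\ln\frac{Z_1}{Z_2}\Big)'=\frac{P\delta}{\pi_1\pi_2}, \qquad \Big(\ln\frac{R_1}{R_2}\Big)'=-\frac{(P-D)\delta}{\pi_1\pi_2}.
\end{equation}
We differentiate the last expression of $\delta$, write $1/\pi_1=1/\pi_2+\delta/(\pi_1\pi_2)$, and use \eqref{Rdot} for $f_2$. This gives
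\begin{equation}\label{delta}
\delta'=\gamma\delta-(Z_1-Z_2)\frac{R_2'}{R_2}, \qquad \gamma:=\frac{m-q}{P}+\frac{D}{\pi_2}+\frac{Z_1(P-DR_1)}{\pi_1\pi_2}.
\end{equation}

As $Y\to0$, we have $\pi_i\sim2Y$, $Z_1=o(Y)$ and $Z_1R_1\sim NY$, so that $Y\gamma\to1-N/2$. The integrating factor $I(Y):=\exp\int_Y^1\gamma$ thus equals $Y^{N/2-1+o(1)}$, and $I\delta\to0$. By \eqref{delta} and Lemma~\ref{lem.shape}(b), $I\delta$ increases as long as $Y<Y_+$ and $Z_1>Z_2$. Hence $\delta>0$ on a maximal interval $(0,Y^*)$. On this interval, \eqref{ratios} gives
$$
Z_2\le Z_1/z_0, \qquad R_1\le R_2/z_0.
$$
In particular $I\delta$ increases up to $\min\{Y^*,Y_+\}$, which forces $Y^*>Y_+$. On $[Y_+,Y^*)$ we have $R_2\le1$, and so
$$
\delta\ge Z_1\Big(1-\frac{R_2}{z_0}\Big)-\frac{Z_1}{z_0}(1-R_2)=\Big(1-\frac1{z_0}\Big)Z_1.
$$
Consequently $Y^*=\infty$.

For large $Y$ we have $\pi_i\le G\le CY^2$ because $R_i\le1$, and $Z_i\ge cY^2$ by \eqref{edge}. On the one hand, $(1-1/z_0)Z_1\le\delta<\pi_2\le CY^2$, so that $Z_1/Z_2$ is bounded. On the other hand, $\delta\ge cY^2$ and \eqref{ratios} give $(\ln(Z_1/Z_2))'\ge c/Y$. This is a contradiction.
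\end{proof}

\section{Behavior near the extinction time}\label{sec.conv}

\subsection{Existence of the profile and radially non-increasing solutions}

We call $u\not\equiv0$ a \emph{monotone solution} if, for each $t_0>0$, $u(t_0+\cdot)$ is the solution issued from a bounded and radially non-increasing function. For $t$ between $0$ and the extinction time $T_u$, we define its height, age and shape by
$$
h_u(t):=u(t,0), \qquad a_u(t):=t\,h_u(t)^{-1/\alpha}, \qquad \Phi_u(t,y):=\frac{u\big(t,h_u(t)^{\beta/\alpha}y\big)}{h_u(t)}.
$$
The height is non-increasing, so the age increases strictly from $0$ to $\infty$. The rescaling \eqref{scal} preserves age and shape at corresponding times.

Besides $\overline u$, we need a second extremal solution. Let $u_j$ be the solution with initial condition $j^N\mathbf 1_{B(0,1/j)}$. Let $\mathcal B$ be a source-type solution to $\partial_tu=\Delta u^m$ with a large fixed mass. By comparison, $u_j(t)\le\mathcal B(t+j^{-N(m-1)-2})$ for all $j$. Since $\int|x|^\sigma\mathcal B^q(t)\,dx$ is a positive power of $t$ times a constant, we get $\|u_j(t)\|_1\ge|B(0,1)|-Ct$ for $t\le1$. By (P2) and Lemma~\ref{lem.supp}, a subsequence of $(u_j)$ converges, uniformly on $[t_1,t_2]\times\real^N$ for $0<t_1<t_2$, to a monotone solution $\underline u\not\equiv0$.

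\begin{lemma}\label{lem.order}
Let $u$ be a monotone solution. Then
$$
a_u(t)>a_{\overline u}(\tau)\implies\Phi_u(t)\le\Phi_{\overline u}(\tau), \qquad a_u(t)>a_{\underline u}(\tau)\implies\Phi_u(t)\ge\Phi_{\underline u}(\tau).
$$
\end{lemma}

\begin{proof}
Assume that $a_u(t)>a_{\overline u}(\tau)$. Rescale $u$ and $t$ so that $h_u(t)=\kappa h_{\overline u}(\tau)$, with $\kappa<1$ so close to $1$ that $t>\tau$. The function $u(t-\tau)-1$ is of type $(+,-)$, and so is $u(t)-\overline u(\tau)$ by Lemma~\ref{lem.sturm}. The latter is negative at the origin, hence non-positive everywhere. This means that $\kappa\Phi_u(t,\kappa^{-\beta/\alpha}y)\le\Phi_{\overline u}(\tau,y)$, and we let $\kappa\to1$.

Assume that $a_u(t)>a_{\underline u}(\tau)$. We now rescale so that $h_u(t)=\kappa h_{\underline u}(\tau)$ with $\kappa>1$, which again gives $t>\tau$. For large $j$, $u_j(0)-u(t-\tau)$ is of type $(+,-)$. By Lemma~\ref{lem.sturm} and a passage to the limit, so is $\underline u(\tau)-u(t)$. It is negative at the origin, and we conclude as before.
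\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.SS}: existence, and of Theorem~\ref{th.conv}(a)]
Let $w$ be $\overline u$ or $\underline u$. By Lemma~\ref{lem.order}, $\Phi_w(t)$ is monotone in $t$. For $t$ close to $T_w$, it lies between a fixed shape of $\underline u$ and a fixed shape of $\overline u$. It thus converges, pointwise and in $L^1(\real^N)$, to a non-zero, bounded, compactly supported and radially non-increasing function $\Phi$ as $t\to T_w$.

Let $\Psi$ be the solution issued from $\Phi$, let $\theta:=T(\Phi)$, and fix $\tau\in(0,\theta)$. The solution issued from $\Phi_w(t)$ is a rescaling of $w(t+\cdot)$. By Lemma~\ref{lem.cont}, its value at time $\tau$ converges uniformly to $\Psi(\tau)\not\equiv0$. Its shape at that time is $\Phi_w(t+\tau h_w(t)^{1/\alpha})$, which tends to $\Phi$. Therefore
$$
\Psi(\tau,x)=h\,\Phi(h^{-\beta/\alpha}x), \qquad h:=\Psi(\tau,0).
$$
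Comparing the extinction times of both sides gives $\theta-\tau=h^{1/\alpha}\theta$. Thus $\Psi$ has the form \eqref{SSS} with $T=\theta$ and the profile $f(y)=\theta^{-\alpha}\Phi(\theta^\beta y)$. This proves existence, and $f$ is strictly decreasing on $[0,\xi_0]$ by Lemma~\ref{lem.shape}(a).

Moreover, $\Phi$ is continuous and $\Phi(0)=1$, so that $\Phi(y)=f(f(0)^{\beta/\alpha}y)/f(0)$. By uniqueness of the profile, $\overline u$ and $\underline u$ have the same limit shape. The convergence is uniform by Dini's theorem.

Let now $u$ be any monotone solution. Since $a_u(t)\to\infty$, Lemma~\ref{lem.order} shows that $\Phi_u(t)\to\Phi$ uniformly as $t\to T_u$. By Lemma~\ref{lem.cont},
$$
\theta(t):=(T_u-t)h_u(t)^{-1/\alpha}=T(\Phi_u(t))\longrightarrow\theta.
$$
Hence $v(s,y)=\theta(t)^{-\alpha}\Phi_u(t,\theta(t)^\beta y)\to f(y)$ uniformly.
\end{proof}

\subsection{Non-radial solutions to the semilinear equation}

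For any $m\ge1$, the function $v$ defined in \eqref{var} solves
\begin{equation}\label{eqv}
\partial_sv=\Delta v^m-\beta y\cdot\nabla v+\alpha v-|y|^\sigma v^q.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th.conv}(b)]
Here $m=1$, $\beta=1/2$ and $\|u(t)\|_\infty=u(t,0)$.

\smallskip

\noindent\textbf{Step 1. Compactness.} Let $\Gamma$ be the heat kernel, $\tau\in(0,T)$, and
$$
I(t):=\int_{\real^N}u(t,x)\Gamma(T+\tau-t,x)\,dx, \qquad t\in[T-\tau,T].
$$
By H\"older's inequality, $I'=-\int|x|^\sigma u^q\Gamma\ge-C\tau^{\sigma/2}I^q$. Since $I(T)=0$, we obtain $I(T-\tau)\le C\tau^\alpha$. As $u$ is a subsolution to the heat equation, $u(T-\tau/2,0)\le2^NI(T-\tau)$. Together with \eqref{Tbound}, this gives $c\le v(s,0)\le C$ for large $s$.

By Lemma~\ref{lem.supp}, the supports of $v(s)$ remain in a fixed ball. The Schauder estimates then bound $\partial_sv$ and $D^2v$ in a H\"older space. With $\varrho=e^{-|y|^2/4}$, we have the energy identity (compare \cite{GK85})
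$$
\frac{d}{ds}\int_{\real^N}\Big(\frac{|\nabla v|^2}{2}-\frac{\alpha v^2}{2}+\frac{|y|^\sigma v^{q+1}}{q+1}\Big)\varrho=-\int_{\real^N}|\partial_sv|^2\varrho.
$$
Hence $\partial_sv\to0$. Each limit point $g$ of $v(s)$ is a compactly supported stationary solution to \eqref{eqv} of class $C^2(\real^N)$, with $g(0)>0$, and it has the same symmetry and monotonicity as $u_0$. It suffices to show that $g$ is radial, since then $g=f$ by Theorem~\ref{th.SS}. We may assume that $N\ge2$.

\smallskip

\noindent\textbf{Step 2. Radial symmetry.} Let $\Omega=\{g>0\}$. Each point outside $\Omega$ is the vertex of an orthant on which $g\equiv0$. Thus $g$, $\nabla g$ and $D^2g$ vanish on $\partial\Omega$, while $g$ is smooth in $\Omega\setminus\{0\}$. The operator
$$
\Lambda:=\Delta-\tfrac12y\cdot\nabla+\alpha-W, \qquad W:=q|y|^\sigma g^{q-1},
$$
is symmetric with respect to $\varrho$. Let $\cO\subset\Omega\setminus\{0\}$ be open, let $z\in C^\infty(\cO)\cap C(\overline\cO)$ vanish on $\partial\cO$, and let $\zeta\in C^\infty(\cO)$ be non-negative and bounded. Since $W\ge0$, Kato's inequality gives
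\begin{equation}\label{kato}
\int_\cO(z-\eps)_+(\Lambda\zeta)\,\varrho\ge\int_{\cO\cap\{z>\eps\}}(\Lambda z-\alpha\eps)\,\zeta\varrho, \qquad \eps>0.
\end{equation}

The function $\phi:=\alpha g-\frac12y\cdot\nabla g$ is positive in $\Omega$. It satisfies $\Lambda\phi=\phi$ and
$$
\Lambda\,\partial_i\phi=\tfrac32\,\partial_i\phi+\phi\,\partial_iW,
$$
where $\partial_iW>0$ in $\cO_i:=\Omega\cap\{y_i>0\}$. Taking $z=\partial_i\phi$ and $\zeta=\phi$ in \eqref{kato} on $\cO_i$ and letting $\eps\to0$, we find $\partial_i\phi\le0$ in $\cO_i$. The last equation also shows that $\partial_i\phi$ does not vanish on any open subset of $\cO_i$.

For $i\ne j$, take $z=\pm(y_i\partial_jg-y_j\partial_ig)$ and $\zeta=y_iy_j\phi$ on $\cO_i\cap\cO_j$. Then $z$ vanishes on the boundary of this set and $\Lambda z=0$, while
$$
\Lambda\zeta=2(y_j\partial_i\phi+y_i\partial_j\phi)
$$
is non-positive, and negative on a dense subset. Letting $\eps\to0$ in \eqref{kato} gives $z_+=0$. By symmetry, all angular derivatives of $g$ vanish in $\real^N$.
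\end{proof}

\section{Stability of the self-similar solution}\label{sec.stab}

\subsection{The linearized operator}

Let $B:=B(0,\xi_0)$, and set
$$
A:=mf^{m-1}, \qquad \varrho:=\exp\Big(-\beta\int_0^\xi\frac{r\,dr}{A(r)}\Big), \qquad V:=\alpha-\beta(m-1)Y-q\xi^\sigma f^{q-1}.
$$
The linearization of \eqref{eqv} at $f$ is $\partial_s\phi=\cL\phi$ in $B$, where
$$
\cL\phi:=\Delta(A\phi)-\beta y\cdot\nabla\phi+(\alpha-q\xi^\sigma f^{q-1})\phi=\frac1\varrho\dv\big(\varrho\nabla(A\phi)\big)+V\phi.
$$
Differentiating $U_T$ with respect to $T$ gives $\cL\phi_0=\phi_0$. Next, $\lambda f(\lambda^{-(m-1)/2}\xi)$ solves \eqref{ODE} with $\xi^\sigma$ replaced by $\lambda^{L/2}\xi^\sigma$. Differentiating at $\lambda=1$ gives $\cL(Df/L)=\xi^\sigma f^q$. Introduce
$$
\psi_0:=A\phi_0=m\alpha F-\beta\xi F', \qquad K:=\varrho\psi_0^2, \qquad M:=\varrho\psi_0\phi_0.
$$
Then, for any function $g$,
\begin{equation}\label{ground}
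\cL(g\phi_0)=\phi_0\Big[\frac1M\dv(K\nabla g)+g\Big].
\end{equation}
Since $\phi_0=Pf/L$, the function $\hat g:=D/P$ satisfies
\begin{equation}\label{ghat}
\frac1M\dv(K\nabla\hat g)+\hat g=\frac1R, \qquad 0<\hat g<1, \qquad \hat g'=-\frac{LY'}{P^2}<0 \quad\text{on } (0,\xi_0).
\end{equation}

\begin{lemma}\label{lem.psi}
We have $\psi_0'<0$ on $(0,\xi_0)$.
\end{lemma}

\begin{proof}
The flux $\xi^{N-1}\varrho\psi_0'$ vanishes at $0$ and has derivative $\xi^{N-1}\varrho\phi_0(1-V)$. By Lemma~\ref{lem.shape}(a), $V$ decreases from $V(0)=\alpha>1$. The flux thus first decreases and then increases. If it reached zero, $\psi_0$ would increase from there on, contradicting $\psi_0>0=\psi_0(\xi_0)$.
\end{proof}

For small $\delta>0$, let $\chi_\delta$ be a smooth non-increasing function of $\xi$, equal to $1$ for $\xi\le\xi_0-2\delta$ and to $0$ for $\xi\ge\xi_0-\delta$, with $|\chi_\delta'|\le C\delta^{-1}$ and $|\chi_\delta''|\le C\delta^{-2}$. We claim that
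\begin{equation}\label{cut}
A|\Delta\chi_\delta|+\frac{K|\chi_\delta''|+(K+|K'|)|\chi_\delta'|}{\phi_0}\le Cf^{q-1}\mathbf 1_{\{\xi\ge\xi_0-2\delta\}}.
\end{equation}
Indeed, $0<R\le1$ near $\xi_0$, so $F''$ and $\psi_0'$ are bounded. In the layer $\xi\ge\xi_0-2\delta$ we thus have $\psi_0\le C\delta$, and also $A\delta^{-2}\le Cf^{q-1}$ by \eqref{edge}. It remains to note that $K/\phi_0\le CA$ and $|K'|/\phi_0\le2A|\psi_0'|+\beta\xi\psi_0$.

Finally, for $\phi\in L^1(B)$ we set $\ell(\phi):=\int_B\varrho\psi_0\phi\,dy$.

\begin{proposition}\label{prop.spec}
Let $\phi\in C^2(B;\mathbb C)$ satisfy $f^{q-1}\phi\in L^1(B)$, $\ell(\phi)=0$ and $\cL\phi=\lambda\phi$ with $\re\lambda\ge0$. If $\beta\ge1$, or if $\phi$ is even, then $\phi=0$.
\end{proposition}

\begin{proof}
We show that each component $g_k(\xi)$ of $g=\phi/\phi_0$ along a spherical harmonic of degree $k$ vanishes.

\smallskip

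\noindent\textbf{Case 1. $k\ge1$.} If $\phi$ is even, only $k\ge2$ has to be considered. Under either assumption we thus have $k\beta\ge1$. Set $\gamma=\xi^{-k}g_k$ and $n=N-1+2k$. By \eqref{ground},
$$
(\xi^nK\gamma')'=\xi^nM\Big[\lambda-1+k\beta-\frac{2k\psi_0'}{\xi\phi_0}\Big]\gamma,
$$
and the bracket has a positive real part by Lemma~\ref{lem.psi}. Hence $\xi^nK\re(\gamma'\bar\gamma)$ is non-decreasing, and strictly increasing where $\gamma\ne0$. It tends to $0$ as $\xi\to0$, because $g_k$ is of class $C^1$ and $g_k(0)=0$.

Suppose that $\gamma\not\equiv0$. Near $\xi_0$ we then have $|\gamma|>0$, $|\gamma|'>0$ and $(\xi^nK|\gamma|')'\ge0$, so that $\xi^nK|\gamma|'\ge c>0$. It follows that
$$
c\le-\int\xi^nK|\gamma|'\chi_\delta'\,d\xi=\int|\gamma|\,(\xi^nK\chi_\delta')'\,d\xi.
$$
By \eqref{cut} and the integrability of $f^{q-1}\phi$, the right-hand side tends to $0$ as $\delta\to0$, a contradiction.

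\smallskip

\noindent\textbf{Case 2. $k=0$.} Write $K_0=\xi^{N-1}K$ and $M_0=\xi^{N-1}M$. Let $g_*$ be the regular solution to $(K_0g_*')'+M_0g_*=0$ with $g_*(0)=1$, and set
$$
W_*:=\int_0^\xi M_0g_*\,dr=-K_0g_*'.
$$
We claim that
\begin{equation}\label{Wstar}
W_*>0 \ \text{ on } (0,\xi_0), \qquad \liminf_{\xi\to\xi_0}W_*(\xi)>0.
\end{equation}
This is clear if $g_*>0$ on $[0,\xi_0)$. Otherwise, let $\xi_1$ be the first zero of $g_*$, so that $W_*>0$ on $(0,\xi_1]$. Put $\theta:=\hat g(\xi_1)\in(0,1)$ and
$$
\mathcal W:=K_0\hat g'g_*+(\hat g-\theta)W_*.
$$
By \eqref{ghat}, $\mathcal W'=M_0g_*(1/R-\theta)$. Lemma~\ref{lem.shape}(b) shows that $1/R-\theta$ changes sign exactly once, from negative to positive. Since $\mathcal W(0)=\mathcal W(\xi_1)=0$, this happens before $\xi_1$.

Consider the maximal interval $(\xi_1,\xi_2)$ on which $g_*<0$. There $\mathcal W$ is negative and decreasing, and
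$$
(\theta-\hat g)W_*=K_0\hat g'g_*-\mathcal W\ge|\mathcal W|, \qquad 0<\theta-\hat g<1.
$$
Thus $W_*\ge|\mathcal W|>0$, so $g_*$ is decreasing on $(\xi_1,\xi_2)$ and $\xi_2=\xi_0$. This proves \eqref{Wstar}.

Now let $W:=\int_0^\xi M_0g_0\,dr$. Then $K_0g_0'=(\lambda-1)W$ by \eqref{ground}, and $W(\xi_0)=0$ because $\ell(\phi)=0$. The quotient $z:=W/W_*$ is bounded near $0$ and satisfies
$$
\frac{W_*^2}{M_0}z'=g_0W_*-g_*W, \qquad \Big(\frac{W_*^2}{M_0}z'\Big)'=\lambda\frac{W_*^2}{K_0}z.
$$
Consequently, $(W_*^2/M_0)\re(z'\bar z)$ vanishes at $0$ and is non-decreasing. Hence $|z|$ is non-decreasing. As $z\to0$ at $\xi_0$ by \eqref{Wstar}, we conclude that $z\equiv0$ and $g_0\equiv0$.
\end{proof}

\subsection{Decay for the linearized equation}

Let $\mathcal E$ be the space of complex-valued classical solutions to $\partial_s\phi=\cL\phi$ in $(0,\infty)\times B$ such that
$$
\|\phi\|_{\mathcal E}:=\sup_{0<s\le1}\|\phi(s)\|_{L^1(B)}<\infty, \qquad f^{q-1}\phi\in L^1((s_1,s_2)\times B) \ \text{ for } 0<s_1<s_2.
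$$
If $\beta<1$, we also require $\phi$ to be even in $y$. Note that $e^s\phi_0\in\mathcal E$, since $f^{q-1}f'$ is integrable.

\begin{proposition}\label{prop.lin}
There are $C_0,\mu_0>0$ such that each $\phi\in\mathcal E$ satisfies
$$
\|\phi(s)-ce^s\phi_0\|_{L^1(B)}\le C_0e^{-\mu_0s}\|\phi\|_{\mathcal E}, \qquad s>0,
$$
for a constant $c$ with $|c|\le C_0\|\phi\|_{\mathcal E}$, which is real if $\phi$ is real.
\end{proposition}

\begin{proof}
We test Kato's inequality $\partial_s|\phi|\le\cL|\phi|$ with $\chi_\delta$, use $y\cdot\nabla\chi_\delta\le0$ and \eqref{cut}, and let $\delta\to0$. For $0<s_1<s_2$, this gives
\begin{equation}\label{L1lin}
e^{-\omega s_2}\|\phi(s_2)\|_1+q\int_{s_1}^{s_2}\!\!\int_Be^{-\omega s}\xi^\sigma f^{q-1}|\phi|\le e^{-\omega s_1}\|\phi(s_1)\|_1.
\end{equation}
Testing the equation with $\varrho\psi_0\chi_\delta$ and using \eqref{ground} and \eqref{cut}, we find in the same way that $e^{-s}\ell(\phi(s))$ is constant.

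By \eqref{L1lin} and interior parabolic estimates, $\mathcal E$ is a Banach space. Moreover, each bounded sequence $(\phi_n)$ in $\mathcal E$ has a subsequence converging locally uniformly to some $\phi\in\mathcal E$. Since $f^{q-1}\to\infty$ at $\partial B$, \eqref{L1lin} shows that this convergence holds in $L^1((0,1)\times B)$. Applying \eqref{L1lin} to $\phi_n-\phi$, we see that the shift $\mathcal T\phi:=\phi(\cdot+1)$ is a compact operator on $\mathcal E$.

The closed subspace $\mathcal E_0$ defined by $\ell(\phi(s))\equiv0$ is invariant under $\mathcal T$. Suppose that $\mathcal T\phi=e^{\lambda_0}\phi$ with $\phi\in\mathcal E_0\setminus\{0\}$ and $\re\lambda_0\ge0$. Then $e^{-\lambda_0s}\phi$ is $1$-periodic in $s$ and has a non-zero Fourier coefficient
$$
\int_1^2e^{-\lambda s}\phi(s)\,ds, \qquad \lambda\in\lambda_0+2\pi i\mathbb Z.
$$
This coefficient is an eigenfunction of $\cL$ excluded by Proposition~\ref{prop.spec}. Hence the spectral radius of $\mathcal T$ on $\mathcal E_0$ is smaller than $1$. The result follows with $c=e^{-1}\ell(\phi(1))/\ell(\phi_0)$.
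\end{proof}

\subsection{Nonlinear stability}

We remove the unstable mode $\phi_0$ by repeatedly adjusting the expected extinction time.

\begin{lemma}\label{lem.step}
There are $S\ge1$ and $C_1>0$ such that, for each $b\ge f(0)+1$, there is $\eps_0>0$ with the following property. Let $u_0\in\cX$ satisfy $u_0\le b$ and $\eps:=\|u_0-f\|_1\le\eps_0$. Then there are $s\in[S,S+1]$ and $\tau>0$ with $|\tau-1|\le C_1\eps$ such that the function
$$
\tilde u_0(y):=\lambda^{-\alpha}u(1-e^{-s},\lambda^\beta y), \qquad \lambda:=\tau e^{-s},
$$
satisfies $\tilde u_0\le b$ and $\|\tilde u_0-f\|_1\le\eps/2$.
\end{lemma}

\begin{proof}
Choose $S\ge1$ with $C_0e^{\omega-\mu_0S}\le1/4$, and let $C_1=C_0e^{\omega+S+1}$. Assume for contradiction that the conclusion fails for a sequence of data with $0<\eps_n\to0$. Define $v_n$ by \eqref{var} with $T$ replaced by $1$, and put $\phi_n:=(v_n-f)/\eps_n$. By Lemma~\ref{lem.cont}, $v_n\to f$ uniformly on $[s_1,s_2]\times\real^N$ for $0<s_1<s_2$. By \eqref{L1} and the concavity of $z\mapsto z^q$,
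\begin{equation}\label{L1n}
e^{-\omega s}\|\phi_n(s)\|_1+q\int_0^s\!\!\int_{\{\phi_n\ne0\}}e^{-\omega s'}|y|^\sigma\max\{v_n,f\}^{q-1}|\phi_n|\,dy\,ds'\le1.
\end{equation}

On compact subsets of $(0,\infty)\times B$, the Schauder estimates for $v_n$ show that $\phi_n$ solves a uniformly parabolic linear equation whose coefficients converge to those of $\cL$ in a H\"older norm. A subsequence thus converges there to a real solution $\phi$ to $\partial_s\phi=\cL\phi$. By \eqref{L1n} and Fatou's lemma, $\phi\in\mathcal E$ and $\|\phi\|_{\mathcal E}\le e^\omega$. We also infer from \eqref{L1n} that
$$
\limsup_{n\to\infty}\int_S^{S+1}\!\!\int_{\{|y|>\xi_0-\delta\}}|\phi_n|\le Cf(\xi_0-\delta)^{1-q},
$$
and the right-hand side tends to $0$ with $\delta$. Extending $\phi$ by zero, we conclude that $\phi_n\to\phi$ in $L^1((S,S+1)\times\real^N)$. Along a further subsequence, $\phi_n(s)\to\phi(s)$ in $L^1(\real^N)$ for some fixed $s\in[S,S+1]$.

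Since $f\in W^{1,1}(\real^N)$ has compact support,
\begin{equation}\label{ftau}
f_\tau:=\tau^\alpha f(\tau^{-\beta}\,\cdot)=f+(\tau-1)\phi_0+o(|\tau-1|) \quad\text{in } L^1(\real^N) \text{ as } \tau\to1.
\end{equation}
Take $\tau_n:=1+\eps_nce^s$, with $c$ given by Proposition~\ref{prop.lin}. Then $|\tau_n-1|\le C_1\eps_n$ and $\|v_n(s)-f_{\tau_n}\|_1\le(1/4+o(1))\eps_n$. The function $\tau_n^{-\alpha}v_n(s,\tau_n^\beta\,\cdot)$ therefore has both required properties for large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.stab}]
(a) We may assume that $b\ge f(0)+1$ and that $C_1\eps_0$ is small. Iterating Lemma~\ref{lem.step}, we obtain numbers $s_n$, $\tau_n$ and
$$
t_0=0, \quad \lambda_0=1, \qquad t_{n+1}=t_n+\lambda_n(1-e^{-s_n}), \quad \lambda_{n+1}=\lambda_n\tau_ne^{-s_n},
$$
such that $\lambda_n^{-\alpha}u(t_n,\lambda_n^\beta\,\cdot)$ is bounded by $b$ and lies within $2^{-n}\eps$ of $f$ in $L^1(\real^N)$. Moreover,
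$$
\frac{e^{-S-1}}{2}\le\frac{\lambda_{n+1}}{\lambda_n}\le\frac12,
$$
and $T_n:=t_n+\lambda_n$ satisfies $|T_{n+1}-T_n|\le C_12^{-n}\eps\lambda_n$. Hence $t_n$ and $T_n$ have a common limit $T$, with $|T-T_n|\le C2^{-n}\eps\lambda_n$. Since $0<\|u(t_n)\|_\infty\le b\lambda_n^\alpha$, this limit is the extinction time.

For $t\in[t_n,t_{n+1}]$, the quantity $T-t$ is comparable to $\lambda_n$. By \eqref{L1} and \eqref{ftau},
$$
\|u(t)-U_T(t)\|_1\le\|u(t_n)-U_T(t_n)\|_1\le C2^{-n}\eps\lambda_n^\omega.
$$
As $2^{-n}\le\lambda_n^{\mu_1}$ with $\mu_1:=\ln2/(S+1+\ln2)$, we get $\|v(s)-f\|_1\le C\eps e^{-\mu_1s}$. In addition, $v$ is bounded. By (P2) and Lemma~\ref{lem.supp}, $v(s)$ is then bounded in a H\"older space for large $s$. Interpolation gives $\|v(s)-f\|_\infty=O(e^{-\mu s})$ for some $\mu\in(0,\mu_1)$. This exponent does not depend on $b$, because $v(s)\le f(0)+1$ for large $s$.

(b) Let $b=f(0)+1$. If $u_0$ is attracted, the supports of $v(s)$ are eventually bounded, so there is $s$ with $\|v(s)\|_\infty<b$ and $\|v(s)-f\|_1<\eps_0$. The rate follows from the proof of (a) applied to $v(s)$. By Lemmas~\ref{lem.supp} and~\ref{lem.cont}, both inequalities hold for the same rescaling of $u_n$ when $n$ is large, and (a) applies to it as well.
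\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The rescaling \eqref{scal} with $\lambda=\eps^{1/\alpha}$ maps the datum $\eps u_0$ to $u_0(\eps^{\beta/\alpha}\,\cdot)$. These functions are uniformly bounded and converge in $L^1_{\rm loc}(\real^N)$ to the constant $u_0(0)$, which is attracted by Theorem~\ref{th.conv}(a). We conclude with Theorem~\ref{th.stab}(b).
\end{proof}

\section{Symmetry breaking}\label{sec.break}

We first identify the limit of the profile as $\sigma\to0$, with $m$, $q$ and $N$ fixed. The limits of $\alpha$ and $\beta$ are $\alpha_0=1/(1-q)$ and $\beta_0=(m-q)/(2(1-q))$.

\begin{lemma}\label{lem.flat}
As $\sigma\to0$, $f$ converges to the constant $(1-q)^{1/(1-q)}$ in $C^1([0,r])$ for every $r>0$.
\end{lemma}

\begin{proof}
The function $g(\xi):=f(f(0)^{(m-1)/2}\xi)/f(0)$ satisfies $g(0)=1$. It solves \eqref{int} with $r^\sigma$ replaced by $\kappa r^\sigma$, where $\kappa:=f(0)^{-L/2}$. Hence $(g^m)'\ge-\omega\xi/N$, and $g^m\ge1/2$ on $[0,\sqrt{N/\omega}]$. Evaluating \eqref{int} at the right end of this interval and using $g'\le0$, we see that $\kappa$ is bounded as $\sigma\to0$.

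Let $\kappa_0$ be a limit point of $\kappa$, and let $g_0$ be the solution to the limit equation with $g_0(0)=1$. By continuous dependence in \eqref{int}, $g\to g_0$ in $C^1$ on compact subsets of the interval where $g_0$ is positive. Near the origin, $g_0$ is smooth, even and non-increasing in $\xi\ge0$, so that $N(g_0^m)''(0)=\kappa_0-\alpha_0\le0$. If $\kappa_0=\alpha_0$, then $g_0\equiv1$ and $f(0)^{1-q}\to1-q$, as claimed.

Assume that $\kappa_0<\alpha_0$. Then $w:=g_0^{1-q}=1+w_2\xi^2+w_4\xi^4+\dots$ with $w_2<0$. In the rescaled variable, $\kappa R$ converges for small $\xi>0$ to $\alpha_0(w-\beta_0\xi w')$, which exceeds $\kappa_0$ near the origin. By Lemma~\ref{lem.shape}(b), $R$ is decreasing where $R>1$. Thus
$$
w-\beta_0\xi w'=1+(1-2\beta_0)w_2\xi^2+(1-4\beta_0)w_4\xi^4+\dots
$$
is non-increasing for small $\xi>0$. This is false if $m>1$, because $2\beta_0>1$. If $m=1$, then $\beta_0=1/2$ and
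$$
\Delta w+(\alpha_0-1)\frac{|w'|^2}{w}+w-\frac{\xi w'}{2}=\frac{\kappa_0}{\alpha_0}.
$$
The terms of order $\xi^2$ give $(N+2)w_4=-(\alpha_0-1)w_2^2<0$, and we reach the same contradiction.
\end{proof}

Write $x^*:=(-x_1,x_2,\dots,x_N)$. Since the equation is degenerate, we have to check that an asymmetry cannot disappear before extinction.

\begin{lemma}\label{lem.asym}
Let $u_0$ be continuous and compactly supported. Assume that $u_0(x)\ge u_0(x^*)$ for $x_1>0$, with strict inequality when $u_0(x)>0$. Then $u(t)$ has the same two properties for all $t>0$.
\end{lemma}

\begin{proof}
The function $d(t,x):=u(t,x)-u(t,x^*)$ is odd in $x_1$, and it is non-negative for $x_1>0$ by Section~\ref{sec.basic}. Take a small cylinder in which $u(t,x)$ and $u(t,x^*)$ are both positive, and which is either disjoint from $\{x_1=0\}$ or centered on it. By the strong maximum principle:

\smallskip

$(*)$ if $d$ vanishes at a point of the cylinder with $x_1\ne0$, then it vanishes in the whole cylinder up to that time.

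\smallskip

Suppose that $u(\bar t,\bar x)=u(\bar t,\bar x^*)=\nu>0$ with $\bar x_1>0$. Let $\Sigma$ be the set of points $(t,x)$ with $0\le t\le\bar t$ such that $u(t,x)\ge\nu$ and $d(t,\cdot)\equiv0$ near $x$. It is bounded, by comparison with the equation without absorption. By $(*)$, it is non-empty and contains a point $(t_0,x_0)$ of minimal time. The assumption on $u_0$ gives $t_0>0$.

By $(*)$ again, $d(t_0)$ vanishes on the connected component $\cO$ of $\{u(t_0)>0\}$ containing $x_0$, and $d$ vanishes near any compact subset of $\cO$ at slightly earlier times. Choose an open set $\cO'\Subset\cO$ containing $x_0$, with $u(t_0)<\nu$ on $\partial\cO'$. By the minimality of $t_0$, we have $u<\nu$ on the parabolic boundary of $(t_0-r,t_0)\times\cO'$ for small $r>0$. The maximum principle then gives $u(t_0,x_0)<\nu$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.break}]
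\textbf{Step 1. An unstable mode.} By Lemma~\ref{lem.flat}, as $\sigma\to0$ we have $\xi_0\to\infty$ and, locally uniformly in $\{y_1>0\}$,
$$
A\to A_0>0, \qquad \varrho\to\varrho_0:=e^{-\beta_0|y|^2/(2A_0)}, \qquad V\to\alpha_0-\frac{q}{1-q}=1,
$$
where $A_0$ is a constant. Consider the Rayleigh quotient
$$
\frac{\int\big(V\psi^2/A-|\nabla\psi|^2\big)\varrho}{\int\psi^2\varrho/A}
$$
on $\{y_1>0\}$. For the limit coefficients and $\psi=y_1$, it equals $1-\beta_0$, which is positive because $m+q<2$. By truncation, it is positive for some smooth function supported in a ball $\Omega\Subset\{y_1>0\}$. Hence, for $\sigma$ smaller than some $\sigma_0$, we have $\Omega\Subset B$ and the principal Dirichlet eigenvalue $\lambda$ of
$$
A\dv(\varrho\nabla\psi)+V\varrho\psi=\lambda\varrho\psi \quad\text{in } \Omega
$$
is positive.

Let $\psi>0$ be the eigenfunction and set $\zeta:=\varrho\psi^p$ with $p>1$. By Hopf's lemma, $\zeta\in W^{2,1}(\Omega)$, and both $\zeta$ and $\nabla\zeta$ vanish on $\partial\Omega$. The formal adjoint of $\cL$ satisfies
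$$
\cL^*\zeta=\big[p\lambda-(p-1)V\big]\zeta+p(p-1)A\varrho\psi^{p-2}|\nabla\psi|^2.
$$
Fixing $p$ close to $1$, we obtain constants $c,C>0$ such that
\begin{equation}\label{zeta}
\cL^*\zeta\ge\frac\lambda2\zeta+c\,\psi^{p-2}|\nabla\psi|^2, \qquad |\Delta\zeta|\le C\big(\zeta+\psi^{p-2}|\nabla\psi|^2\big).
\end{equation}

\noindent\textbf{Step 2. Growth of the asymmetry.} Suppose that the solution issued from $(1+\eps\tanh x_1)u_0$ is attracted. This datum satisfies the assumptions of Lemma~\ref{lem.asym}, so $d(s,y):=v(s,y)-v(s,y^*)$ is positive in $\Omega$ for large $s$. By \eqref{eqv},
$$
\partial_sd=\cL d+\Delta(e_1d)+e_2d \quad\text{in } \Omega,
$$
where $e_1$ and $e_2$ tend to $0$ uniformly in $\Omega$ as $s\to\infty$. By \eqref{zeta}, for large $s$,
$$
\frac{d}{ds}\int_\Omega d\,\zeta=\int_\Omega d\,\big(\cL^*\zeta+e_1\Delta\zeta+e_2\zeta\big)\ge\frac\lambda4\int_\Omega d\,\zeta>0.
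$$
This is impossible, since $d(s)\to0$ uniformly.
\end{proof}

\end{document}
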